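\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[A short proof of a bound for mixed character sums]{A short proof of the Cochrane--Granville bound for mixed character sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the estimate of Cochrane and Granville for
$$
S(\chi,g,f,p^m)=\sum_{x=1}^{p^m}\chi(g(x))e_{p^m}(f(x)),
$$
where $f,g\in\mathbb Q(X)$ and $\chi$ is a Dirichlet character mod $p^m$. The proof consists of one induction and a comparison of two coefficients in a Laurent series. The only character sum estimate it assumes is Weil's. The prime $2$ is treated together with the odd primes, which lowers its constant from $2^{5/3}$ to $3$.
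\end{abstract}
\maketitle

\section{Introduction}

A classical theorem of Hua \cite{hua} says that a complete exponential sum mod $p^m$, formed with a polynomial of degree $d$ that is nonconstant mod $p$, is $O_d(p^{m(1-1/d)})$. Cochrane and Granville \cite{cg} recently proved an explicit bound of this shape for the mixed sums
\begin{equation}\label{sum}
S=S(\chi,g,f,p^m)=\sum_{x=1}^{p^m}\chi(g(x))e_{p^m}(f(x)),
\end{equation}
with a view to applications to incomplete sums \cite{cgz}. Here $\chi$ is a multiplicative character mod $p^m$ and $e_{p^m}(z)=e^{2\pi iz/p^m}$. The functions $f=f_+/f_-$ and $g=g_+/g_-$ are quotients of coprime integer polynomials, and terms with $p\mid f_-(x)g_+(x)g_-(x)$ are omitted. The purpose of this note is to give a simpler proof of their bound.

Put $\deg(f)=\max\{\deg(f_+),\deg(f_-)\}$, and write $\deg_p(f)$ for the degree of the image of $f$ in $\mathbb F_p(X)$. As in \cite[Section 1]{cg}, let
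$$
D:=\deg(f)+Z,
$$
where $Z$ counts the distinct complex zeros of $f_-g_+g_-$. For $m=1$, the sum is called \emph{degenerate} if, mod $p$, the function $f$ is constant and $g$ is a constant times an $r$th power, $r$ being the order of $\chi$. For $m\ge2$, it is called degenerate if neither of the hypotheses i) and ii) below holds.

\begin{theorem}\label{main}
Let $p$ be any prime, let $m\ge1$, and let $S(\chi,g,f,p^m)$ be non-degenerate.

i) If $\deg_p(f)>0$, then
$$
|S(\chi,g,f,p^m)|\le 3\deg_p(f)^{\frac1D}\,p^{m(1-\frac1D)}.
$$

ii) If $\chi$ is primitive and $\deg_p(g)>0$, then
$$
|S(\chi,g,f,p^m)|\le\max\{3\deg_p(g)^{\frac1D},\,\deg_p(g)^{\frac2D}\}\,p^{m(1-\frac1D)},
$$
and for $p=2$ the second entry of the maximum may be omitted.
\end{theorem}

For odd $p$ this is \cite[Theorem 1.1]{cg}. For $p=2$ it is slightly stronger, the constant there being $2^{5/3}=3.17\ldots$. We also recover \cite[Corollary 1.1]{cg}. Let $\Delta$ be $\deg(f)+\deg(g)$ if $f$ and $g$ are polynomials, and twice this otherwise, so that $D\le\Delta$.

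\begin{corollary}\label{maincor}
For every prime $p$, a non-degenerate sum satisfies
$$
|S(\chi,g,f,p^m)|\le
\begin{cases}
3^{4/3}\,p^{m(1-\frac1D)},&\text{if $\deg_p(f)\ge1$;}\\
3^{4/3}\,p^{m(1-\frac1\Delta)},&\text{if $\deg_p(g)\ge1$.}
\end{cases}
$$
\end{corollary}

The only earlier proof of Theorem \ref{main} known to us is that of \cite{cg}, which builds on \cite{c02}. It turns the sum over each residue class mod $p$ into a pure exponential sum. This is estimated in four cases, using theorems of Cochrane \cite{c25} and of Cochrane and Zheng \cite{cz99} on prime power moduli. The classes are then recombined, with an enumeration of multiplicities in degrees up to five, and the argument is repeated for $p=2$. A further ingredient is a structure theorem for the solutions of $f'+g'/g\equiv0\pmod{p^k}$.

We use no earlier estimate for prime power moduli. In Theorem \ref{mean} we bound the mean of any function whose phase has a rational derivative. This class of functions is preserved by the substitution $x=a+py$, so a single induction suffices. The structure theorem is replaced by a short computation at a pole (Section \ref{tsection}). We do not reprove the finer results of \cite{cg} on individual residue classes, or its theorems on degenerate sums.

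Several ideas are borrowed. The recursion $x=a+py$ and the inequalities \eqref{hua} go back to Hua \cite{hua}. Exponents governed by the multiplicities of critical points were developed by Chalk \cite{chalk} and by Cochrane and Zheng \cite{cz99,cz01}, among others. In \cite[Section 12]{cg}, following \cite{c25}, the classes are recombined by playing the trivial bound against the monotonicity of $\delta^{1/(j+1)}/j$ in $j$ for small $\delta$. Our constants $K_d$ are chosen so that this comparison works at every step of the recursion, with no exceptional degrees. The absorption of a logarithm into $f$ appears in \cite[Proposition 6.1]{cg}. The factorization of Laurent series by which we obtain it is familiar from work on the Contou-Carr\`ere symbol; see \cite{ap}.

\section{Notation and preliminaries}

For $P\in\mathbb Z[X]$, let $\ord_p(P)$ be the least $p$-adic valuation of a coefficient. Put $\ord_p(P/Q)=\ord_p(P)-\ord_p(Q)$, and write $p^k\mid W$ when $\ord_p(W)\ge k$. We assume that $p\nmid f_-g_+g_-$, since otherwise \eqref{sum} has no terms. Let $R\in\mathbb Z[X]$ be the product of the distinct nonconstant primitive irreducible factors of $f_-g_+g_-$. It has degree $Z$, and by Gauss's lemma it has the same zeros in $\overline{\mathbb F}_p$ as $f_-g_+g_-$.

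Put $q=p$ if $p$ is odd, and $q=4$ if $p=2$. The $p$-adic logarithm is an isomorphism from $1+p^k\mathbb Z_p$ onto $p^k\mathbb Z_p$ whenever $q\mid p^k$. Hence for $m\ge2$ there is an integer $c$ for which Postnikov's formula \cite{post} holds:
\begin{equation}\label{post}
\chi(u)=e_{p^m}(c\log u)\qquad(u\in1+q\mathbb Z_p).
\end{equation}
If $\chi$ is primitive we may, and do, take $p\nmid c$. Indeed, for $p^m=4$ we can take $c=1$, and otherwise $p\mid c$ would make $\chi$ trivial on $1+p^{m-1}\mathbb Z_p$. For $m\ge2$ we set
$$
W:=f'+c\,\frac{g'}g,\qquad t:=\ord_p(W).
$$

Let $P,Q\in\mathbb Z[X]$, and let $x,h$ be integers with $p\nmid Q(x)$ and $q\mid h$. Then $(P/Q)(x+Y)=\sum_{j\ge0}c_jY^j$ with $c_j\in\mathbb Z_p$, and we define
$$
\int_x^{x+h}\frac PQ:=\sum_{j\ge0}c_j\frac{h^{j+1}}{j+1},
$$
a convergent $p$-adic series. For $j\ge1$ we have $q^j>j+1$, so $h^j/(j+1)\in p\mathbb Z_p$. Therefore
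\begin{equation}\label{linear}
\int_x^{x+h}\frac PQ\equiv h\,\frac{P(x)}{Q(x)}\pmod{ph\,\mathbb Z_p}.
\end{equation}

Finally, for $d\ge1$ put
$$
K_d:=\frac{4\,d^{d+1}}{d!}.
$$

\begin{lemma}\label{Klemma}
For $1\le s\le d$ we have
$$
K_s\le(s/d)^{s+1}K_d\qquad\text{and}\qquad 4d^2\le K_d\le3^{d+1}.
$$
\end{lemma}

\begin{proof}
We have $K_{j+1}/K_j=(1+1/j)^{j+1}$, which is at least $(1+1/j)^{s+1}$ for $j\ge s$. Multiplying over $s\le j<d$ gives the first inequality, and its case $s=1$ is $4d^2\le K_d$. The ratio $(1+1/j)^{j+1}$ is decreasing and $(6/5)^6<3$, so the last inequality need only be checked for $d\le5$. There $K_d=4,\,16,\,54,\,\frac{512}3,\,\frac{3125}6$.
\end{proof}

\section{Prime moduli}

We use Weil's theorem \cite{weil} in the following standard form; see \cite{per,cp} for rational functions. Let $f,g\in\mathbb F_p(X)$ with $g\ne0$ and $\deg(f)<p$, and let $\chi$ be a character mod $p$ of order $r$. Let $\Sigma\subset\overline{\mathbb F}_p$ be a finite set containing the finite poles of $f$ and the finite zeros and poles of $g$. Then, unless $f$ is constant and $g$ is a constant times an $r$th power,
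\begin{equation}\label{weil}
\Big|\sum_{x\in\mathbb F_p\setminus\Sigma}\chi(g(x))e_p(f(x))\Big|\le(\deg(f)+|\Sigma|-1)\sqrt p.
\end{equation}

\begin{lemma}\label{prime}
Let $d\ge1$. A non-degenerate sum mod $p$ with $D\le d+1$ satisfies
$$
p^{-1}|S(\chi,g,f,p)|\le(K_d/p)^{\frac1{d+1}}.
$$
\end{lemma}

\begin{proof}
This is trivial if $p\le K_d$. Otherwise $p>4d^2>\deg(f)$. Taking $\Sigma$ to be the zero set of $R$ mod $p$ in \eqref{weil}, we bound the left side by $d/\sqrt p\le(K_d/p)^{1/2}\le(K_d/p)^{1/(d+1)}$.
\end{proof}

\section{The main estimate for prime power moduli}

Write $M(\psi)$ for the mean of a periodic function $\psi:\mathbb Z\to\mathbb C$ over a period.

\begin{theorem}\label{mean}
Let $n\ge2$ and $d\ge1$, and let $P,Q\in\mathbb Z[X]$ with $p\nmid PQ$ and $\deg_p(P)\le d$. Let $\psi:\mathbb Z\to\mathbb C$ be periodic with $|\psi|\le1$. Suppose that $\psi(x)=0$ when $p\mid Q(x)$, and that
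\begin{equation}\label{phase}
\psi(x+h)=\psi(x)\,e_{p^n}\Big(\int_x^{x+h}\frac PQ\Big)\qquad\text{when $p\nmid Q(x)$ and $q\mid h$.}
\end{equation}
Then
$$
|M(\psi)|\le(K_d/p^n)^{\frac1{d+1}}.
$$
\end{theorem}

We prove this in Section \ref{meanproof}. It applies to mixed sums as follows.

\begin{corollary}\label{large}
If $D\ge2$ and $m\ge t+2$, then $|S|\le3\,p^{\frac tD}p^{m(1-\frac1D)}$.
\end{corollary}

\begin{proof}
Put $Q=f_-R$, so that the terms omitted from \eqref{sum} are those with $p\mid Q(x)$. Both $Rf_-'/f_-$ and $Rg'/g$ are integer polynomials of degree less than $Z$. Hence
$$
QW=Rf_+'-f_+\,\frac{Rf_-'}{f_-}+cf_-\,\frac{Rg'}g
$$
is an integer polynomial of degree at most $D-1$. Write it as $p^tP$, so that $p\nmid P$.

Let $\psi(x)=\chi(g(x))e_{p^m}(f(x))$ if $p\nmid Q(x)$, and $\psi(x)=0$ otherwise. Suppose that $p\nmid Q(x)$ and $q\mid h$. Since $g(x+Y)/g(x)\in1+Y\mathbb Z_p[[Y]]$, formula \eqref{post} gives $\psi(x+h)=\psi(x)e_{p^m}(F(h))$, where $F$ is the power series
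$$
F(Y)=f(x+Y)-f(x)+c\log\frac{g(x+Y)}{g(x)}.
$$
As $F(0)=0$ and $F'(Y)=p^t(P/Q)(x+Y)$, this is \eqref{phase} with $n=m-t$. Now $S=p^mM(\psi)$, so the claim follows from Theorem \ref{mean} with $d=D-1$ and the bound $K_{D-1}\le3^D$.
\end{proof}

\section{A bound for $t$}\label{tsection}

The next statement is part of \cite[Corollary 6.2]{cg}, where it is deduced from the structure theorem mentioned above. We prove it directly.

\begin{proposition}\label{tprop}
If $k\ge1$ and $p^k\mid W$, then $p^k$ divides both $\deg_p(f)$ and $c\deg_p(g)$.
\end{proposition}

\begin{proof}
Let $\bar f,\bar g\in\mathbb F_p(X)$ be the reductions of $f,g$. The degree of a rational function is the total order of its poles on the projective line. So it suffices to show, for each $\alpha\in\overline{\mathbb F}_p\cup\{\infty\}$, that $p^k$ divides $c$ times the order of $\bar g$ at $\alpha$, and that $p^k$ divides the order of $\bar f$ at $\alpha$ if $\bar f$ has a pole there.

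If $\alpha$ is finite, let $A=(\mathbb Z/p^k\mathbb Z)[a]$ be obtained by adjoining a formal root $a$ of a monic lift of the minimal polynomial of $\alpha$, and substitute $X=a+T$. If $\alpha=\infty$, let $A=\mathbb Z/p^k\mathbb Z$ and substitute $X=1/T$. In both cases $A$ has characteristic $p^k$ and $A/pA$ is a field. Since $p$ is nilpotent, every Laurent series in $A((T))$ that is nonzero mod $p$ is invertible. Thus $f$ and $g$ become elements of $A((T))$. By the chain rule they satisfy $f'+cg'/g=0$, where derivatives are now taken with respect to $T$.

Let $\ell$ be the order of $\bar g$ at $\alpha$. Lifting the expansion of $\bar g$, we can write
$$
g=T^\ell u\,(1+pw),\qquad u\in A[[T]]^\times,\quad w\in A((T)).
$$
The numbers $p^j/j$ lie in $p\mathbb Z_p$ and tend to $0$. Hence $L=\sum_{j\ge1}(-1)^{j-1}(p^j/j)w^j$ is a finite sum in $A((T))$, with $L\equiv0\pmod p$ and $L'=pw'/(1+pw)$. Our equation becomes
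$$
(f+cL)'+\frac{c\ell}T=-c\,\frac{u'}u\in A[[T]].
$$
A derivative has no term in $T^{-1}$, so $c\ell=0$ in $A$, that is, $p^k\mid c\ell$. If $\bar f$ has a pole of order $e\ge1$ at $\alpha$, then the coefficient $b$ of $T^{-e}$ in $f+cL$ is a unit. Comparing coefficients of $T^{-e-1}$ gives $eb=0$, so $p^k\mid e$.
\end{proof}

\section{Proof of Theorem \ref{mean}}\label{meanproof}

We use induction on $n$, for all $d$ at once. We may assume that $p^n>K_d$, since otherwise the bound is trivial. Then $p^n>4$ and $n\ge2$, so $q\mid p^{n-1}$.

For each $a\in\{0,\dots,p-1\}$ with $p\nmid Q(a)$, put $s_a=\ord_p(P(a+pY))$ and
$$
\psi_a(y)=\psi(a+py),\qquad P_a(Y)=p^{-s_a}P(a+pY),\qquad Q_a(Y)=Q(a+pY).
$$
Then $M(\psi)=p^{-1}\sum_aM(\psi_a)$. The coefficient of $Y^j$ in $P(a+pY)$ has valuation at least $j$, with equality when $j$ is the multiplicity of $a$ as a zero of $P$ mod $p$. In particular $s_a$ is at most that multiplicity, and we have
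\begin{equation}\label{hua}
\deg_p(P_a)\le s_a,\qquad\sum_as_a\le d.
\end{equation}

If $s_a=0$, then $p\nmid P(a)$. Taking $h=p^{n-1}$ in \eqref{phase} and using \eqref{linear}, we get
$$
\psi_a(y+p^{n-2})=e_p\big(P(a)/Q(a)\big)\,\psi_a(y).
$$
The mean is invariant under translation, so $M(\psi_a)=0$.

If $s=s_a\ge1$, put $n'=n-s-1$. We claim that
\begin{equation}\label{claim}
|M(\psi_a)|\le(K_s/p^{n'})^{\frac1{s+1}}=p\,(K_s/p^n)^{\frac1{s+1}}.
\end{equation}
The theorem follows from this claim, because Lemma \ref{Klemma}, the inequality $K_d/p^n<1$ and \eqref{hua} then give
$$
|M(\psi)|\le\sum_{a:\,s_a\ge1}\Big(\frac{K_{s_a}}{p^n}\Big)^{\frac1{s_a+1}}
\le\sum_{a:\,s_a\ge1}\frac{s_a}d\Big(\frac{K_d}{p^n}\Big)^{\frac1{s_a+1}}
\le\Big(\frac{K_d}{p^n}\Big)^{\frac1{d+1}}.
$$

The claim is trivial if $p^{n'}\le K_s$. This includes $n'\le0$, and so settles the base case $n=2$. Assume now that $p^{n'}>K_s$.

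\emph{Case i: $n'\ge2$.} For $q\mid h$ we have, term by term,
$$
\int_{a+py}^{a+py+ph}\frac PQ=p^{s+1}\int_y^{y+h}\frac{P_a}{Q_a}.
$$
By \eqref{hua}, therefore, $\psi_a,P_a,Q_a$ satisfy the hypotheses of the theorem with $(n',s)$ in place of $(n,d)$. The induction hypothesis gives \eqref{claim}.

\emph{Case ii: $n'=1$.} Here $p>K_s\ge4s^2\ge s+3$, and in particular $q=p$. Write $P_a/Q_a=\sum_{j\ge0}b_jY^j$. The $b_j$ lie in $\mathbb Z_p$ and are not all divisible by $p$. Also $p^{j-s}\mid b_j$ for $j>s$, since the series equals $p^{-s}(P/Q)(a+pY)$. Taking $x=a$ and $h=py$ in \eqref{phase} gives
$$
\psi_a(y)=\psi(a)\,e_p\Big(\sum_{j\ge0}\frac{b_j}{j+1}\,y^{j+1}\Big).
$$
For $j>s$ we have $p^{j-s}\ge p+(j-s-1)>j+1$, so both $b_j$ and $b_j/(j+1)$ vanish mod $p$. For $j\le s$ the denominator $j+1$ is a unit. Thus the series reduces mod $p$ to a nonconstant polynomial of degree at most $s+1$, and \eqref{claim} follows from Lemma \ref{prime} with $g=1$ and $d=s$. \qed

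\section{Proof of Theorem \ref{main} and Corollary \ref{maincor}}

Let $E=\deg_p(f)$ in part i) and $E=\deg_p(g)$ in part ii), so that $E\ge1$.

Suppose first that $D\ge2$. For $m=1$ the theorem follows from Lemma \ref{prime} with $d=D-1$, as $K_{D-1}\le3^D$. Let $m\ge2$. By Proposition \ref{tprop}, and since $p\nmid c$ in part ii), $t$ is finite and
$$
p^t\le E.
$$
If $m\ge t+2$, Corollary \ref{large} now gives $|S|\le3E^{1/D}p^{m(1-1/D)}$, as required. If $2\le m\le t+1$, then $p\le E$ and $p^m\le pE$, so
$$
|S|\le p^m\le p^{\frac1D}E^{\frac1D}p^{m(1-\frac1D)}.
$$
The factor $p^{1/D}$ is at most $E^{1/D}$. It is less than $3$ when $p=2$, and also in part i), where $E\le D$. This proves the theorem for $D\ge2$.

When $D=1$ the sum can be evaluated. In part i), $f$ is a linear polynomial with unit slope and $g$ is constant, so $S=0$. In part ii), $f$ is constant and $g$ is a constant times $R^{\pm E}$, where $R$ is linear with unit slope. Then $S=0$ unless $\chi^E$ is principal, in which case $|S|=p^{m-1}(p-1)$. In that case $m\ge2$ by non-degeneracy, and \eqref{post} with $p\nmid c$ shows that $p^m\mid qE$. Hence $|S|\le2E$ if $p=2$, and $|S|\le p^{2(m-1)}\le E^2$ if $p$ is odd. \qed

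\begin{proof}[Proof of Corollary \ref{maincor}]
Recall that $k^{1/k}\le3^{1/3}$ for all positive integers $k$. If $\deg_p(f)\ge1$, both bounds follow from part i) of the theorem, since $\deg_p(f)\le D\le\Delta$. Otherwise non-degeneracy forces the hypotheses of part ii). With $\theta=|S|/p^m$ and $E=\deg_p(g)\le\Delta$, that part says that $(\theta/3)^D\le E/p^m$ or $\theta^D\le E^2/p^m$. As $\theta\le1$, the same holds with $\Delta$ in place of $D$. Either alternative then gives $\theta\le3^{4/3}p^{-m/\Delta}$.
\end{proof}

\end{document}
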